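\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Auctions for Risk-Averse Bidders\\ When Only the Winner Pays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the revenue-maximizing auction for risk-averse bidders when losers neither pay nor receive money and the winner never pays more than his value. The classical optimal auctions violate these restrictions, and the restricted problem had been solved only for utility that is linear up to a cap. We solve it for nonincreasing absolute risk aversion, allowing asymmetric bidders and irregular distributions. A pay-your-bid auction is optimal. Its allocation solves a concave program and is described by a risk-adjusted virtual value. With constant relative risk aversion and uniform values, we obtain the optimum in closed form. In large but finite symmetric markets, under smoothness and regularity conditions, the first-price auction with a reserve is \emph{exactly} optimal. For power utility, neither the reserve nor regularity is needed.
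\end{abstract}

\noindent\textbf{\textit{JEL---}} D44, D81, D82

\section{Introduction}

Bidders often have a large part of their wealth at stake in a single sale. There is evidence, for example from timber auctions, that they are risk averse \citep{CGPV}. A seller can profit from this, because a bidder who fears losing will pay to make a loss less likely. The classical optimal auctions exploit this fear through transfers to and from losers: low bidders are charged fees and high bidders are compensated \citep{Matthews,MR}. In most actual sales, however, a loser simply goes home, and the winner pays a price that he is willing to pay.

Which auction is best under these two restrictions? \citet{FHH} study this problem. Regarding general concave utility as analytically intractable in most cases, they solve it for a utility that is linear up to a capacity and then flat. Their solution charges the winner a random price. To our knowledge, the optimal auction has remained unknown for all the standard strictly concave families, including exponential, logarithmic and power utility. There are two difficulties. First, the seller can offer arbitrary lotteries over prices, so incentive compatibility does not force higher types to win more often. Second, even with deterministic prices, payments depend nonlinearly on the whole allocation rule, so revenue cannot be maximized type by type.

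We solve the problem for all bidders whose absolute risk aversion is nonincreasing. We first show that a pay-your-bid auction with a monotone allocation is optimal, and that its allocation solves a concave program (Theorem~\ref{thm:bid}). We then characterize the solution by a virtual value (Theorem~\ref{thm:virtual}). The characterization is always sufficient for optimality, and it is also necessary when absolute risk aversion is bounded. For identical bidders it divides the type space into four kinds of regions: \emph{exclusion}, \emph{rationing}, \emph{noisy ranking} and \emph{efficient}.

Our approach is the one that \citet{LQ} developed for allocation with costly misrepresentation and no money. Their incentive constraints on interim allocations and utilities are not convex. They keep only the inequalities among these constraints, which gives a convex program with a symmetric solution. They then show that the extreme utility function allowed by the inequalities satisfies the constraints they dropped, and they apply optimal control under the feasibility condition of \citet{Border}. We follow the same steps. In our setting, the relaxation is convex because absolute risk aversion is nonincreasing, and it also accounts for all price lotteries. A rearrangement argument recovers monotonicity, and a minimax argument supplies the multipliers.

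As an illustration, take two bidders with uniform values on $[0,1]$ and square-root utility. The optimal auction is a first-price auction with a concealed random reserve price. It sells efficiently when the highest value exceeds $e^{-1/\sqrt3}\approx0.56$. Below that level it rations the item but excludes nobody. Rationing makes the chance of winning more sensitive to the bid, and risk-averse bidders respond by bidding more. With four or more bidders, competition supplies enough sensitivity, and the first-price auction with no reserve is optimal (Proposition~\ref{prop:uniform}).

We apply the characterization to large markets. With smooth utility and a log-concave density, a first-price auction with a reserve is exactly optimal once there are enough bidders (Theorem~\ref{thm:smooth}). With power utility, the first-price auction \emph{without} a reserve is exactly optimal beyond an explicit number of bidders, for every smooth positive density (Theorem~\ref{thm:power}). This auction uses no information about values or risk attitudes. With risk-neutral bidders and values that reach down to zero, it is suboptimal at every market size.

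\subsection{Related Work}

The closest paper is \citet{FHH}, whose class of mechanisms we adopt. For capacitated utility, they show that the winner's price can be limited to two levels, compute the optimum for discrete types by linear programming, and prove that the first-price auction is a $5$-approximation for identical regular bidders. Their utility violates our assumption, so our theorems cover different preferences and do not contain theirs.

\citet{Matthews}, \citet{MR} and \citet{Moore} study identical bidders and allow transfers to and from losers. We borrow two ideas from this work: that declining risk aversion makes random prices unhelpful, and that one can keep all downward incentive constraints while dropping the upward ones. The property of risk aversion that we use goes back to \citet{Pratt}, and ironing is due to \citet{Myerson}.

Other work fixes an auction format. \citet{Holt} and \citet{RS} show that the first-price auction outperforms the second-price auction. \citet{HMZ} study optimal announced reserve prices, and \citet{LT} show that hiding the reserve can raise revenue. We determine when these formats are optimal among all auctions in which only the winner pays.

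\citet{FHL} give approximation guarantees for general nonlinear utilities. \citet{GMSZ} and \citet{AKS} derive exactly optimal auctions for symmetric and asymmetric bidders, respectively, with non-expected-utility preferences. There, revenue is an integral of a function of each type's own winning probability. Expected-utility risk aversion has no such representation.

\section{Model}

A risk-neutral seller has one item and faces $n$ bidders. Their values $v_i\in\Theta=[0,1]$ are independent. Bidder $i$'s value has distribution $F_i$, with a density $f_i$ that is bounded above and away from zero. If he wins at price $p$, his utility is $u_i(v_i-p)$. If he loses, it is $u_i(0)=0$. Distributions and utility functions are publicly known. We drop the index $i$ when discussing one bidder.

\begin{assumption}[nonincreasing absolute risk aversion]\label{as:dara}
Each $u:\mathbb{R}\to[-\infty,\infty)$ is concave, continuous on $[0,\infty)$, and twice continuously differentiable on $(0,\infty)$ with $u'>0$. The function $A=-u''/u'$ is nonincreasing on $(0,\infty)$.
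\end{assumption}

The assumption is maintained throughout. It covers $u(\sigma)=\sigma$, $1-e^{-\gamma\sigma}$, $\log(1+\gamma\sigma)$ and $\sigma^a$ with $0<a<1$. It implies that $u$ is negative at negative arguments.

\paragraph{Mechanisms.}
An \emph{auction} maps reported values, possibly at random, to at most one winner and a price. The price cannot exceed the winner's report. It may be negative, but it has a finite mean given any own report. Losers make no transfers. We require truthful reporting to be a Bayesian Nash equilibrium, and an auction is \emph{optimal} if it maximizes expected revenue in this class. An auction is \emph{pay-your-bid} if the winner's price is a deterministic function $b_i(v_i)$ of his own report.

\paragraph{Interim approach.}
Let $x_i(v)$ and $U_i(v)$ be the winning probability and expected utility of type $v$. A profile $(x_i)_i$ is \emph{feasible} if some ex post allocation rule generates it. By \citet{Border} and \citet{CKM}, this holds if and only if\footnote{Null sets are harmless. If exactly one bidder reports a type $v$ in an exceptional null set, the seller can serve him with probability $x_i(v)$ and serve nobody else.}
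\begin{equation}\tag{IF}\label{IF}
\sum_i\int_{B_i}x_i\dd F_i\le 1-\prod_i\bigl(1-F_i(B_i)\bigr)
\quad\text{for all Borel sets }B_i\subseteq\Theta.
\end{equation}

\section{Optimal Mechanism}

We begin by relaxing the incentive constraints to a convex system. We then show that the relaxation loses nothing, and finally describe its solution. Proofs are in the appendix.

\subsection{Incentive compatibility}

In a pay-your-bid auction, type $v$ obtains the surplus $s(v)=v-b(v)$ when he wins. Incentive compatibility requires $U'=x\,u'\bigl(u^{-1}(U/x)\bigr)$. This equation is in general nonlinear in $(x,U)$, so the pairs that satisfy it do not form a convex set. We retain only the requirement that no type gains by understating his value.

\begin{definition}
A pair $(x,U)$, with $x:\Theta\to[0,1]$ measurable, is \emph{admissible} if $U(w)=x(w)u(s(w))$ for some $s(w)\ge0$ at every $w$, and
\begin{equation}\tag{D}\label{D}
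U(v)\ge x(w)\,u\bigl(s(w)+v-w\bigr)\qquad\text{for all }v\ge w.
\end{equation}
Its revenue is $R(x,U)=\E[x(v)(v-s(v))]$.
\end{definition}

\begin{lemma}\label{lem:relax}
In any auction, each bidder's pair $(x,U)$ is admissible and his expected payment is at most $R(x,U)$. The admissible pairs form a convex set, on which $R$ is concave in $(x,U)$ and nonincreasing in $U$.
\end{lemma}

The reason is that higher types are weakly less risk averse. Replacing a price lottery by its certainty equivalent for the intended type raises revenue and makes the offer less attractive to higher types. It may attract lower types, but \eqref{D} ignores them. The next lemma shows that, for a monotone allocation, the \emph{least} utility function satisfying \eqref{D} also deters the lower types.

\begin{lemma}\label{lem:implement}
For every nondecreasing $x:\Theta\to[0,1]$ there are bids $b_x(v)\in[0,v]$ such that $s_x(v)=v-b_x(v)$ and $U_x=x\,u(s_x)$ have the following properties.
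\begin{enumerate}[(1)]
\item $U_x(v)\ge x(w)u(v-b_x(w))$ for all $v$ and all $w$ with $x(w)>0$.
\item $U_x$ is absolutely continuous and $U_x(0)=0$. For almost every $v$ with $x(v)>0$, we have $0<s_x(v)<1$ and $U_x'(v)=x(v)u'(s_x(v))$.
\item If $(y,U)$ is admissible and $\sup_{w\le v}y(w)\ge x(v)$ for all $v$, then $U\ge U_x$.
\end{enumerate}
\end{lemma}

\subsection{Pay-your-bid and symmetric mechanisms}

Write $V(x)=R(x,U_x)=\E[x\,b_x]$, and let $X$ be the set of feasible profiles of nondecreasing allocation rules.

\begin{theorem}\label{thm:bid}
Each $V_i$ is concave, and the optimal revenue equals
\begin{equation}\tag{$\mathcal P$}\label{P}
\max_{x\in X}\ \sum_iV_i(x_i).
\end{equation}
The maximum is attained. For any solution $x$, the pay-your-bid auction with allocation $x$ and bids $b_{x_i}$ is optimal. If the bidders are identical, there is a symmetric solution.
\end{theorem}

Thus the seller gains nothing from random prices, rebates or nonmonotone allocations. The main step is to sort each bidder's winning probabilities in increasing order. Sorting preserves \eqref{IF} and raises the value created. It also lowers the utility owed to every type, by part (3) of Lemma~\ref{lem:implement}. Finally, it lowers the cost of delivering that utility, because a large utility is cheaper to deliver to a type who wins often.

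\subsection{Optimal Auction}

We attach a multiplier to the equation $U'=x\,u'(s)$. For an absolutely continuous $\mu:\Theta\to[0,\infty)$ with $\mu(1)=0$, let
\[
h_\mu(v,\sigma)=v-\sigma-\frac{\mu(v)u'(\sigma)+\mu'(v)u(\sigma)}{f(v)},
\qquad
J_\mu(v)=\sup_{0<\sigma\le1}h_\mu(v,\sigma).
\]
We call $\mu$ a \emph{multiplier} if $J_\mu$ is essentially bounded, and we call $J_\mu$ its \emph{virtual value}. The ironed virtual value $\bar J_\mu$ is the slope, at $z=F(v)$, of the largest convex function below $z\mapsto\int_0^{F^{-1}(z)}J_\mu\dd F$.

\begin{theorem}\label{thm:virtual}
A profile $x\in X$ solves \eqref{P} if there are multipliers $\mu_1,\dots,\mu_n$ such that
\begin{enumerate}[(i)]
\item $\sigma=s_{x_i}(v)$ maximizes $h_{\mu_i}(v,\sigma)$ for almost every $v$ with $x_i(v)>0$, for each $i$;
\item $x$ maximizes $\sum_i\E[J_{\mu_i}x_i]$ over $X$.
\end{enumerate}
Conversely, suppose that each $u_i$ is twice continuously differentiable on $[0,\infty)$. Then one profile of multipliers satisfies (i) and (ii) at every solution, and the optimal revenue is
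\[
\min_{\mu_1,\dots,\mu_n}\ \E\Bigl[\max\bigl\{0,\bar J_{\mu_1}(v_1),\dots,\bar J_{\mu_n}(v_n)\bigr\}\Bigr].
\]
For identical bidders, these multipliers can be taken equal.
\end{theorem}

By the ironing argument of \citet{Myerson}, the maximum in (ii) is $\E[\max\{0,\max_i\bar J_{\mu_i}\}]$. To attain it, the seller must serve a bidder with the highest ironed virtual value when that value is positive, and serve nobody whose ironed virtual value is negative.

Condition (i) determines the virtual value of every type who is served. Let $\phi=u/u'$ and $s=s_x$. We show in the appendix that (i) is equivalent to
\begin{equation}\label{eq:costate}
\mu'=A(s)\,\mu-\frac{f}{u'(s)}
\end{equation}
almost everywhere on these types. Substituting, and writing $m=\mu\,u'(s)$, gives
\begin{equation}\label{eq:J}
J_\mu(v)=b_x(v)+\phi(s(v))-\phi'(s(v))\,\frac{m(v)}{f(v)}.
\end{equation}
When bids are absolutely continuous, $m(v)=\int_v^1\exp\bigl(-\int_v^tA(s)\dd b_x\bigr)f(t)\dd t$. Under risk neutrality, $\phi(s)=s$ and $m=1-F$, so \eqref{eq:J} is Myerson's virtual value. Under risk aversion, the mass of higher types is discounted. A rent given to type $v$ passes only partly to those above him, and it fades as their bids rise.

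\begin{corollary}\label{cor:regions}
Let the bidders be identical, and let a common rule $x$ and a common multiplier $\mu$ satisfy (i) and (ii). Up to a null set, $\Theta$ splits into the regions of Table~\ref{tab}.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
region & ironed virtual value & allocation\\ \hline
exclusion & negative & $x=0$\\ \hline
rationing & zero & the item may be withheld\\ \hline
noisy ranking & positive, flat on a maximal interval $I$ & $\int_Ix\dd F=\int_IF^{n-1}\dd F$\\ \hline
efficient & positive, outside these intervals & $x=F^{n-1}$\\ \hline
\end{tabular}
\caption{Regions of the optimal auction for identical bidders}\label{tab}
\end{table}

Because $J_\mu$ depends on the allocation, it can vanish on a whole interval even for a strictly regular distribution. The following solution shows this happening.

\begin{proposition}\label{prop:uniform}
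Let $n\ge2$, let values be uniform, and let $u(\sigma)=\sigma^a$ with $0<a<1$. Put
\[
c=\sqrt{\frac{2-a}{a}},\qquad \kappa=\frac{a(1+c)}{1-a},\qquad \theta=\frac{(n-1)(1-a)}{a}.
\]
\begin{enumerate}[(1)]
\item If $n-1\ge\kappa$, the first-price auction without a reserve is optimal.
\item If $n-1<\kappa$, let $\tau\in(0,1)$ solve $\int_1^{1/\tau}z^{-\theta}\dd z=1/c$, and put $\bar p=\kappa\tau/(\kappa+a)$. The first-price auction with a concealed reserve drawn from the distribution $(p/\bar p)^{\kappa-n+1}$ on $[0,\bar p]$ is optimal. No first-price auction with a deterministic reserve is optimal.
\end{enumerate}
\end{proposition}

As $a\to1$, we have $\kappa\to\infty$ and $\tau\to1/2$, so the random reserve collapses to Myerson's. For $a=1/2$ we have $\kappa=1+\sqrt3$, which gives the example in the introduction.

\section{Large Markets}

In this section the bidders are identical, and $f$ is positive and continuously differentiable on $[0,1]$. The first-price auction is evaluated at its symmetric increasing equilibrium. The outcome depends on whether risk aversion is bounded near zero surplus.

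\subsection{Bounded Risk Aversion}

With many bidders, the winner's surplus is small, so only $A(0)$ matters. The virtual value then approaches
\[
\psi(v)=v-\frac1{f(v)}\int_v^1e^{-A(0)(t-v)}f(t)\dd t.
\]

\begin{theorem}\label{thm:smooth}
Let $u$ be three times continuously differentiable on $[0,\infty)$. Suppose that $\psi'>0$ on $[0,1]$, which holds whenever $f$ is log-concave. For all sufficiently large $n$, a first-price auction with a reserve $r_n$ is optimal, and $r_n$ converges to the root of $\psi$.
\end{theorem}

The conclusion is exact optimality at each sufficiently large $n$. In the model of \citet{LQ}, by contrast, the winner-takes-all contest remains suboptimal in large markets.

\subsection{Constant Relative Risk Aversion}

With power utility, absolute risk aversion is unbounded near zero. As competition drives surpluses down, the discounting in $m$ becomes so strong that neither exclusion nor ironing is worthwhile.

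\begin{theorem}\label{thm:power}
Let $u(\sigma)=\sigma^a$ with $0<a<1$, and let $\Lambda=\max_v|f'(v)|/f(v)^2$. If
\[
n\ge1+\frac{3+2\Lambda}{1-a},
\]
then the first-price auction without a reserve is optimal.
\end{theorem}

The distribution need not be regular. One auction is therefore optimal simultaneously for all densities and all coefficients of relative risk aversion $1-a$ that satisfy the displayed bound.

\section{Conclusions}

When only the winner pays and absolute risk aversion is nonincreasing, the seller should charge the winner his bid and allocate by a risk-adjusted virtual value. In thin markets this can call for rationing, and in thick markets it leads to the first-price auction. Two questions remain. First, when absolute risk aversion is unbounded, Theorem~\ref{thm:bid} and the sufficiency part of Theorem~\ref{thm:virtual} apply, but we have constructed multipliers only in the cases above. Second, when absolute risk aversion increases, our relaxation is no longer valid, and the solution of \citet{FHH} suggests that random prices will play a role.

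\appendix

\section{Proof of Theorem \ref{thm:bid}}

\subsection{Proof of Lemma \ref{lem:relax}}

For $d\ge0$, let $g_d(\eta)=u(d+u^{-1}(\eta))$ on $[0,u(\infty))$. At $\eta=u(\sigma)$, its derivative is
\[
\frac{u'(\sigma+d)}{u'(\sigma)}=\exp\Bigl(-\int_\sigma^{\sigma+d}A\Bigr),
\]
which is nondecreasing in $\sigma$. Hence $g_d$ is convex.

Fix a type $w$ with $x(w)>0$. Let $\tilde\sigma\ge0$ be $w$ minus the random price, conditional on winning with report $w$. Define $s(w)$ by $u(s(w))=\E[u(\tilde\sigma)]$. By Jensen's inequality, $s(w)\le\E[\tilde\sigma]$, which gives the bound on payments. For $v=w+d$, incentive compatibility and a second use of Jensen's inequality give
\[
U(v)\ge x(w)\,\E[g_d(u(\tilde\sigma))]\ge x(w)\,u(s(w)+d).
\]
This is \eqref{D}. Types with $x(w)=0$ have $U(w)=0$ and impose no further constraint.

The right side of \eqref{D} equals $x\,g_d(U/x)$ evaluated at $w$, and $xs=x\,u^{-1}(U/x)$. Both are perspectives of convex functions, extended by zero at $(x,U)=(0,0)$. They are therefore jointly convex in $(x,U)$, and the second is nondecreasing in $U$. \qed

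\subsection{Proof of Lemma \ref{lem:implement}}

We use the following single-crossing property.

\medskip\noindent
(SC) \emph{Let $\xi\ge\xi'>0$ and $t_0\ge\max\{p,p'\}$. If $\xi u(t-p)\ge\xi'u(t-p')$ at $t=t_0$, the same holds for all $t\ge t_0$. If equality holds at $t_0$, then $\xi u(t-p)\le\max\{0,\xi'u(t-p')\}$ for all $t\le t_0$.}

\medskip\noindent
For $p<p'$ the first claim is immediate, and equality at $t_0$ is impossible. For $p\ge p'$, both claims hold because $u(t-p)/u(t-p')$ is nondecreasing on $t>p$, by concavity of $\log u$.

\paragraph{Finite menus.}
If $x\equiv0$ there is nothing to prove. Otherwise, take a finite set $\Pi=\{t_0<\dots<t_k\}$ on which $x>0$. Put $D_j(t)=x(t_j)u(t-p_j)$, where $p_0=t_0$ and $p_j\in[p_{j-1},t_j]$ solves $D_j(t_j)=D_{j-1}(t_j)$. Let $U_\Pi=\max\{0,D_0,\dots,D_k\}$. By (SC), $U_\Pi$ equals $0$ below $t_0$, equals $D_j$ on $[t_j,t_{j+1}]$, and equals $D_k$ above $t_k$. In particular, $U_\Pi$ forms an admissible pair with the step function that equals $0$ below $t_0$ and jumps to $x(t_j)$ at each $t_j$.

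\paragraph{Comparison.}
Let $(y,U)$ be admissible, with surplus function $s$, and suppose $\sup_{w\le t_j}y(w)\ge x(t_j)$ for each $j$. We claim that $U\ge U_\Pi$.

Fix $\zeta\in(0,1)$. For each $j$, pick a type at most $t_j$ at which $y\ge\zeta x(t_j)$, and collect these types in a finite set $W$. Let $w_j$ be the smallest maximizer of $y$ on $W\cap[0,t_j]$. Then $w_j$ and $y(w_j)$ are nondecreasing in $j$, and $y(w_j)\ge\zeta x(t_j)$. Put
\[
C_j(t)=y(w_j)\,u\bigl(s(w_j)+t-w_j\bigr).
\]
By \eqref{D}, $U\ge C_j$ on $[w_j,1]$ and $C_j(w_j)=U(w_j)\ge C_{j-1}(w_j)$. Hence $C_j\ge C_{j-1}$ on $[w_j,1]$, by (SC).

We show by induction that $C_j\ge\zeta D_j$ on $[t_j,1]$. By (SC), it suffices to check this at $t_j$. For $j=0$ we have $D_0(t_0)=0$. For $j\ge1$,
\[
C_j(t_j)\ge C_{j-1}(t_j)\ge\zeta D_{j-1}(t_j)=\zeta D_j(t_j).
\]
Thus $U\ge\zeta U_\Pi$, and letting $\zeta\to1$ proves the claim. Applied to the step function of a larger set, the claim also shows that $U_\Pi$ weakly increases when points are added to $\Pi$.

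\paragraph{The limit.}
Define $U_x=\sup_\Pi U_\Pi$. The comparison gives (3). If $x(w)=0$, then $U_x(w)=0$, and we set $b_x(w)=w$. If $x(w)>0$, we may restrict the supremum to sets containing $w$. Let $b_x(w)$ be the infimum of the prices that these sets assign to $w$. Then $U_x(w)=x(w)u(w-b_x(w))$. For $v>b_x(w)$, part (1) follows from the definition of $U_\Pi$ and continuity of $u$. For $v\le b_x(w)$, its right side is nonpositive.

For (2), let $r=\inf\{v:x(v)>0\}$. The function $U_x$ is nondecreasing, vanishes on $[0,r]$, and satisfies $0<U_x(v)\le u(v-r)$ for $v>r$. On $[r+\delta,1]$ we have $u(s_x)\ge U_x(r+\delta)>0$, so $s_x$ is bounded away from zero there. For $w<v$ in this interval, (1) gives
\[
0\le U_x(v)-U_x(w)\le u(s_x(v))-u(s_x(v)-(v-w)).
\]
Thus $U_x$ is locally Lipschitz on $(r,1]$. Being monotone and continuous, it is absolutely continuous on $[0,1]$. Finally, for $v\in(r,1)$ we have $0<s_x(v)\le v<1$, and the smooth function $t\mapsto x(v)u(t-b_x(v))$ touches $U_x$ from below at $v$. This identifies $U_x'(v)$ wherever it exists. \qed

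\subsection{Optimality of pay-your-bid auctions}

\paragraph{Rearrangement.}
Take any auction, and let $(y_i,U_i)$ be its admissible pairs. For each bidder, define
\[
x(v)=\inf\{\xi\ge0:\Pr[y\le\xi]\ge F(v)\}.
\]
This function is nondecreasing and has the same distribution as $y$. Since $F_i$ is atomless, the largest value of $\int_By_i\dd F_i$ over sets $B$ of a given probability depends only on the distribution of $y_i$. Hence the rearranged profile satisfies \eqref{IF} \citep[cf.][]{HR}. Also, $x(v)\le\sup_{w\le v}y(w)$, because $y$ is at most this supremum with probability at least $F(v)$. Lemma~\ref{lem:implement} therefore gives $U_x\le U$.

Since $u^{-1}$ is convex and increasing with $u^{-1}(0)=0$, there is a nonnegative measure $\pi$ on $[0,u(\infty))$ with $u^{-1}(\eta)=\int(\eta-k)^+\pi(\mathrm{d}k)$. Define
\[
\rho(\xi,\omega)=\int(\omega-k\xi)^+\pi(\mathrm{d}k)\qquad(\xi,\omega\ge0).
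\]
This function is nondecreasing in $\omega$, and $R(y,U)=\E[vy-\rho(y,U)]$ for every admissible pair. By \eqref{D}, $U$ is nondecreasing, as is $x$. So for all $k,t\ge0$,
\[
\Pr[kx\le t<U]=\bigl(\Pr[U>t]-\Pr[kx>t]\bigr)^+\le\Pr[ky\le t<U].
\]
Integrating over $t$ and then over $k$ gives
\[
\E[\rho(x,U_x)]\le\E[\rho(x,U)]\le\E[\rho(y,U)].
\]
The rearrangement inequality gives $\E[vx]\ge\E[vy]$. Hence $V(x)\ge R(y,U)$. By Lemma~\ref{lem:relax}, no auction earns more than the supremum in \eqref{P}. Conversely, part (1) of Lemma~\ref{lem:implement} shows that every $x\in X$ defines a pay-your-bid auction with revenue $\sum_iV_i(x_i)$.

\paragraph{Concavity and symmetry.}
Let $(\bar x,\bar U)$ be a convex combination of $(x,U_x)$ and $(x',U_{x'})$. It is admissible by Lemma~\ref{lem:relax}, so $U_{\bar x}\le\bar U$ by Lemma~\ref{lem:implement}. Thus $V(\bar x)\ge R(\bar x,\bar U)$, which is at least the same combination of $V(x)$ and $V(x')$. The set $X$ is convex. For identical bidders, averaging a solution over all permutations therefore gives a symmetric solution.

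\paragraph{Existence.}
Take a maximizing sequence $x^k$ in $X$. By Helly's selection theorem, along a subsequence each $x_i^k$ and each $U_{x_i^k}$ converges pointwise, say to $x_i$ and $U_i$. The limit satisfies \eqref{IF} by bounded convergence. Where $x_i>0$, the surpluses converge. Where $x_i=0$, utilities and expected payments tend to zero. Hence $(x_i,U_i)$ is admissible and $R(x_i,U_i)=\lim_kV_i(x_i^k)$. Finally, $V_i(x_i)\ge R(x_i,U_i)$ by Lemma~\ref{lem:implement}. \qed

\section{Proof of Theorem \ref{thm:virtual}}

\paragraph{Sufficiency.}
Let $x$ be nondecreasing and let $\mu$ be a multiplier. Since $U_x(0)=\mu(1)=0$, we have $\int_0^1(\mu U_x'+\mu'U_x)\dd v=0$. By part (2) of Lemma~\ref{lem:implement},
\begin{equation}\label{eq:weak}
V(x)=\E\bigl[x(v)\,h_\mu(v,s_x(v))\bigr]\le\E[J_\mu x],
\end{equation}
where the integrand is zero when $x(v)=0$. Equality holds exactly when (i) holds. If $x$ satisfies (i) and (ii), then for every $\tilde x\in X$,
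\[
\sum_iV_i(\tilde x_i)\le\sum_i\E[J_{\mu_i}\tilde x_i]\le\sum_i\E[J_{\mu_i}x_i]=\sum_iV_i(x_i).
\]

\paragraph{The first-order condition.}
View $h_\mu(v,\sigma)$ as a function of $\eta=u(\sigma)$. Its derivative is
\[
-\frac1{u'(\sigma)}+\frac{\mu(v)A(\sigma)-\mu'(v)}{f(v)}.
\]
This is nonincreasing in $\sigma$, because $\mu\ge0$ and $A$ is nonincreasing. So a point $s\in(0,1)$ is a maximizer if and only if \eqref{eq:costate} holds. Substituting \eqref{eq:costate} and using $\phi'=1+A\phi$ yields \eqref{eq:J}. If $u$ is smooth at zero and \eqref{eq:costate} holds with $s=0$, the supremum is the limit at $\sigma=0$, and \eqref{eq:J} holds with $b_x(v)=v$. When $s$ is absolutely continuous, \eqref{eq:costate} is equivalent to
\begin{equation}\label{eq:m}
m'=A(s)(1-s')\,m-f,
\end{equation}
which gives the formula for $m$ in the text.

\paragraph{Necessity.}
Now suppose that $u$ is twice continuously differentiable on $[0,\infty)$. For nondecreasing $x$, put $s=s_x$ and
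\begin{equation}\label{eq:mu}
\mu_x(v)=\int_v^1\exp\Bigl(-\int_v^tA(s(z))\dd z\Bigr)\frac{f(t)}{u'(s(t))}\dd t.
\end{equation}
This function solves \eqref{eq:costate}, and $|\mu_x'|\le L:=(1+A(0))\sup f/u'(1)$. Let $K$ be the set of nonnegative $L$-Lipschitz functions that vanish at $1$. Every member of $K$ is a multiplier. By \eqref{eq:weak},
\[
V(x)=\min_{\mu\in K}\E[J_\mu x].
\]

Give $K$ the weak-$*$ topology on $\mu'\in L^\infty$, and give $X$ the $L^1$ topology. Both sets are convex and compact, the latter by Helly's theorem and \eqref{IF}. The function $\E[J_\mu x]$ is linear and continuous in $x$. It is convex and lower semicontinuous in $\mu$, since it is the supremum, over measurable $\sigma(\cdot)$, of the continuous affine functions $\mu\mapsto\E[x(v)h_\mu(v,\sigma(v))]$. These are the hypotheses of the minimax theorem of \citet{Sion}, which gives
\[
\max_{x\in X}\sum_iV_i(x_i)=\min_{\mu\in\prod_iK_i}\ \max_{x\in X}\ \sum_i\E[J_{\mu_i}x_i].
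\]
Fix a minimizing $\mu$. For any solution $x$ of \eqref{P}, the chain
\[
\sum_iV_i(x_i)\le\sum_i\E[J_{\mu_i}x_i]\le\max_{\tilde x\in X}\sum_i\E[J_{\mu_i}\tilde x_i]
\]
must consist of equalities. These are (i) and (ii). Ironing evaluates the last maximum, and \eqref{eq:weak} shows that multipliers outside $K_i$ cannot give a smaller value. This proves the revenue formula. For identical bidders, the function being minimized is convex and invariant under permutations, so it has a symmetric minimizer. \qed

\begin{proof}[Proof of Corollary \ref{cor:regions}]
Types with $\bar J_\mu<0$ are not served. A type with $\bar J_\mu>0$ outside the flat intervals is tied with probability zero, so he wins exactly when his value is highest. If $\bar J_\mu$ is a positive constant on a maximal interval $I$, the winner lies in $I$ exactly when the highest value does, almost surely. Hence $n\int_Ix\dd F=\int_I\dd(F^n)$.
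\end{proof}

\section{Proof of Proposition \ref{prop:uniform}}

We first record the virtual value for power utility.

\begin{lemma}\label{lem:power}
Let $u(\sigma)=\sigma^a$, and let $x$ be nondecreasing, continuous, and positive and piecewise continuously differentiable on $(0,1]$. Then
\[
s_x(v)=\int_0^v\Bigl(\frac{x(t)}{x(v)}\Bigr)^{1/a}\dd t.
\]
If $s_x(v)/v$ is bounded away from zero, there is a multiplier satisfying (i), and its virtual value $J$ is given by
\[
aJ=av+(1-a)s_x-\frac mf,\qquad m(v)=\int_v^1\Bigl(\frac{x(v)}{x(t)}\Bigr)^{(1-a)/a}f(t)\dd t.
\]
\end{lemma}

\begin{proof}
Part (2) of Lemma~\ref{lem:implement} gives $(U_x^{1/a})'=x^{1/a}$, which yields the formula for $s=s_x$. Thus $1-s'=sx'/(ax)$. Since $A(s)=(1-a)/s$, the function $m$ solves \eqref{eq:m}. So $\mu=m/u'(s)$ solves \eqref{eq:costate}. Its derivative is $O(v^{-a})$, so it is absolutely continuous on $[0,1]$. The formula for $J$ is \eqref{eq:J} with $\phi(s)=s/a$, and it shows that $J$ is bounded.
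\end{proof}

Note that $\kappa$ is the positive root of $(1-a)N^2-2aN-2a=0$, and that $n-1<\kappa$ is equivalent to $\theta<1+c$.

\paragraph{Part (1).}
For $x(v)=v^{n-1}$, Lemma~\ref{lem:power} gives $s_x(v)=av/(n-1+a)$ and
\[
\frac{aJ(v)}v=\frac{an}{n-1+a}-\int_1^{1/v}z^{-\theta}\dd z.
\]
The right side is increasing in $v$. Its limit at zero is $an/(n-1+a)-1/(\theta-1)$, which is nonnegative because $(1-a)N^2-2aN-2a\ge0$ for $N=n-1\ge\kappa$. So $J$ is nonnegative and increasing. The efficient allocation therefore satisfies (ii), and Theorem~\ref{thm:virtual} applies.

\paragraph{Part (2).}
The threshold $\tau$ exists because $\theta<1+c$. Let
\[
x(v)=v^{n-1}\min\{1,(v/\tau)^{\kappa-n+1}\}.
\]
On $[\tau,1]$ we have $m(v)/v=\int_1^{1/v}z^{-\theta}\dd z$, so $m(\tau)=\tau/c$. On $(0,\tau]$ we have $s_x(v)=av/(a+\kappa)$. Since $\kappa(1-a)/a=1+c$, on this interval we also have
\[
m(v)=\int_v^\tau(v/t)^{1+c}\dd t+(v/\tau)^{1+c}\,\frac\tau c=\frac vc.
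\]
Using $2-a=ac^2$, we obtain for $v\le\tau$
\[
\frac{aJ(v)}v=\frac{a(1+\kappa)}{a+\kappa}-\frac1c=\frac{1+ac}{2-a+c}-\frac1c=0.
\]
On $[\tau,1]$, the ratio $m(v)/v$ decreases. The ratio $s_x(v)/v=\int_0^1(x(zv)/x(v))^{1/a}\dd z$ is nondecreasing, because $\log x$ is concave in $\log v$. Hence $J(v)/v$ increases from zero, and $J$ is nonnegative and increasing on $[\tau,1]$.

The bids $b_x$ are continuous and strictly increasing, and equal $\kappa v/(\kappa+a)$ on $[0,\tau]$. Under these bids, the stated reserve distribution generates the allocation $x$. By Lemma~\ref{lem:implement}, they form an equilibrium, since bidding above $b_x(1)$ cannot help. The auction serves the highest type whenever that type exceeds $\tau$, so (ii) holds and the auction is optimal.

Finally, every solution of \eqref{P} must attain equality in \eqref{eq:weak} for this multiplier. The maximizer of $h_\mu(v,\cdot)$ is unique because $u$ is strictly concave. So almost every served type must have surplus $s_x(v)$. With a deterministic reserve $r\in(0,1)$, the surplus tends to zero as $v\downarrow r$, whereas $s_x(r)>0$. With no reserve, the surplus is $av/(n-1+a)$, which differs from $s_x$ on $(0,\tau)$. A reserve of at least one earns nothing. \qed

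\section{Proof of Theorem \ref{thm:smooth}}

Write $\lambda=-f'/f$, $A_0=A(0)$ and $k_\infty(v)=v-\psi(v)$. Then
\[
k_\infty(v)=\int_v^1\exp\Bigl(-\int_v^t(A_0+\lambda)\Bigr)\dd t,
\qquad \psi'=2-k_\infty(A_0+\lambda).
\]
If $f$ is log-concave, $\lambda$ is nondecreasing. Hence $k_\infty(A_0+\lambda)\le1$ and $\psi'\ge1$, as the theorem asserts. Since $\psi(0)<0<\psi(1)$, the function $\psi$ has a unique root $r_\infty\in(0,1)$. Fix $\delta\in(0,r_\infty)$.

For $r\in[\delta,1]$, let $x(v)=F(v)^{n-1}\mathbf 1[v\ge r]$, the allocation of the first-price auction with reserve $r$. By Lemma~\ref{lem:implement}, $s=s_x$ vanishes on $[0,r]$, and on $[r,1]$ it solves
\[
s'=1-(n-1)\frac fF\,\phi(s).
\]
Since $\phi(s)\ge s$, it follows that $0\le s\le1/((n-1)\min f)$. Since $\phi$ is Lipschitz on $[0,1]$ with $\phi(0)=0$, and $F\ge F(\delta)$ on $[r,1]$, the derivative $s'$ is bounded uniformly in $n$ and $r$.

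Take the multiplier \eqref{eq:mu} and put $k=m/f$. Condition (i) holds, and at every type
\[
J=v-s+\phi(s)-\phi'(s)k.
\]
As $n\to\infty$, we have $s\to0$, and hence $k\to k_\infty$ by \eqref{eq:mu}, uniformly in $v$ and $r$. The function $J$ is continuous. For $v\ne r$, equation \eqref{eq:m} gives
\[
J'=1-s'+\phi'(s)(1+s')-k\Bigl[\phi''(s)s'+\phi'(s)A(s)(1-s')+\phi'(s)\lambda\Bigr].
\]
We have $\phi'(0)=1$ and $\phi''(0)=A_0$, so the terms in $s'$ cancel in the limit. Thus $J'\to2-k_\infty(A_0+\lambda)=\psi'$ uniformly. For all large $n$, therefore, $J$ is strictly increasing for every $r\in[\delta,1]$.

The value $J(r)=r-k(r)$ is continuous in $r$, by continuous dependence of $s$ on its initial point. It converges uniformly to $\psi(r)$. For all large $n$ it therefore has a zero $r_n$, and $r_n\to r_\infty$. With this reserve, the auction serves the highest virtual value exactly when that value is nonnegative. So (ii) holds, and Theorem~\ref{thm:virtual} applies. \qed

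\section{Proof of Theorem \ref{thm:power}}

Let $x=F^{n-1}$, $M=(n-1)/a$ and $\theta=(1-a)M$. The hypothesis implies
\begin{equation}\label{eq:size}
M\ge\theta\ge1+\frac{2(1+\Lambda)}a.
\end{equation}
The bounds on $f$ keep $s_x(v)/v$ away from zero, so Lemma~\ref{lem:power} applies. It gives
\[
m=\frac{F-F^\theta}{\theta-1}\le\frac F{\theta-1},
\qquad
aJ'=2-(1-a)b_x'-\frac{\theta m}F+\frac{mf'}{f^2}.
\]
By \eqref{eq:size},
\[
\frac{\theta m}F-\frac{mf'}{f^2}\le\frac{\theta+\Lambda}{\theta-1}\le1+\frac a2.
\]

To bound $b_x'=Ms_xf/F$, substitute $F(t)=zF(v)$ in the formula for $s_x$. The definition of $\Lambda$ gives $f(v)/f(t)\le e^{\Lambda(1-z)}\le z^{-\Lambda}$. Hence
\[
b_x'(v)=M\int_0^1z^M\frac{f(v)}{f(t)}\dd z\le\frac M{M+1-\Lambda}.
\]
If $\Lambda\le1$, this is at most one. If $\Lambda>1$, then $M+1-\Lambda\ge\Lambda(2-a)/a$ by \eqref{eq:size}, so $b_x'\le1+a/(2-a)$. In both cases, $(1-a)b_x'\le1-a/2$.

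Combining the bounds gives $J'\ge0$. Moreover, $J(v)\to0$ as $v\to0$. So $J$ is nonnegative and nondecreasing, and the efficient allocation satisfies (ii). Theorem~\ref{thm:virtual} completes the proof. \qed

\end{document}
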